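\documentclass[nofootinbib,aps,amsmath,amssymb,a4paper,prl,twocolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\begin{document}

\title{Scalar Singlet Dark Matter and the Higgs Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gamma lines of scalar singlet dark matter are lost in final state
radiation above a mass of about 300~GeV. We show that a sharp feature
nevertheless survives up to the perturbative limit of 50~TeV: the edge
of the box spectrum from $SS\to hh$, $h\to\gamma\gamma$. We prove at
leading order that these photons outnumber final state radiation in
every endpoint window of width up to $10\%$ that $W^+W^-\gamma$ can
reach. At the multi-TeV masses still allowed by direct detection, the
top $5\%$ of the spectrum contains about 60 times more photons from the
box than from the two lines together.
\end{abstract}

\maketitle

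%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The abundance of dark matter (DM) is known to one percent, but its mass
is unknown. A sharp feature in the gamma-ray sky could measure that
mass. This requires the feature to stand out from the continuum
produced by the same annihilations, and in particular from final state
radiation (FSR).

In this Letter we study this requirement for a real scalar singlet $S$
added to the Standard Model (SM)~\cite{SZ}. The general phenomenology
is treated in Refs.~\cite{general,DiMauro,EH,Arcadi}, and line signals
in Refs.~\cite{lines,searches}. Duerr, Fileviez P\'erez and
Smirnov~\cite{DFS1} found that the $\gamma\gamma$ line is visible above
FSR near the Higgs resonance, and that at $5$--$10\%$ resolution it
merges with radiation from $W$ bosons for $M_S\gtrsim250$~GeV. Their
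fuller analysis~\cite{DFS2} puts the limit at 300~GeV for $5\%$
resolution, and we know of no later extension. Since then, LZ~\cite{LZ}
has excluded the thermal singlet everywhere between the resonance and
about 20~TeV~\cite{EH}.

The visibility analysis of Refs.~\cite{DFS1,DFS2} omits the process
$SS\to hh$ followed by $h\to\gamma\gamma$. Cascades of this kind give
box-shaped spectra~\cite{box}. Bernal et al.~\cite{Bernal} applied this
idea to SM Higgs bosons that are at rest or slightly boosted, and found
the boosted feature to be less prominent. The decay also enters
numerical spectra for the $hh$ channel~\cite{PPPC}. What we add is an
analytic comparison with FSR that holds uniformly up to very large
boosts.

Our main result, Eq.~\eqref{main}, is that the box takes over wherever
$W$ radiation threatens the lines. For $M_S\le50$~TeV, its photons
outnumber FSR by at least 15, 2.6 and 1.2 in the top $1\%$, $5\%$ and
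$10\%$ of the spectrum, whenever $W^+W^-\gamma$ contributes there. The
mass range with a sharp feature above FSR thus grows by more than two
orders of magnitude. The feature is an edge rather than a line. As in
Refs.~\cite{DFS1,DFS2}, the comparison is with the model's own
continuum, and we discuss the absolute flux separately.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scalar Singlet Dark Matter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use the conventions of Ref.~\cite{DFS1},
\begin{equation}
-{\cal L}\supset\tfrac12m_S^2S^2+\lambda_SS^4+\lambda_pH^\dagger HS^2 ,
\end{equation}
with physical mass $M_S^2=m_S^2+\lambda_pv_0^2$. Our inputs are
$v_0=246.2$~GeV, $M_h=125.2$~GeV, $M_W=80.37$~GeV, $\alpha=1/137.04$
and $B\equiv{\rm BR}(h\to\gamma\gamma)=2.27\times10^{-3}$~\cite{YR}.

The relic density, LZ and perturbativity leave two windows~\cite{EH}.
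The light one is $59.2$--$62.6$~GeV, and the heavy one extends from
about 20~TeV to 40--50~TeV. Above 250~GeV the thermal coupling is
$\lambda_p\approx0.12$--$0.18$ times $M_S/{\rm TeV}$~\cite{DFS2,EH}. At
these masses we assume only
\begin{equation}
\lambda_p\le0.2\,M_S/{\rm TeV},
\label{lam}
\end{equation}
which also covers nonthermal histories with smaller couplings.

For annihilation at rest, $s=4M_S^2$. We define $r_X=M_X^2/s$,
$\beta_X=\sqrt{1-4r_X}$, $D=1-4r_W+12r_W^2$ and
\begin{equation}
\sigma_0=\frac{\lambda_p^2\,s}{2\pi[(s-M_h^2)^2+M_h^2\Gamma_h^2]} .
\end{equation}
The standard cross sections~\cite{DFS2,Djouadi} then take the form
\begin{align}
\sigma v_{WW}&=\sigma_0\beta_WD, &
\sigma v_{f\bar f}&=2\sigma_0N_cr_f\beta_f^3,\nonumber\\
\sigma v_{\gamma\gamma}&=\sigma_0\frac{\alpha^2|F|^2}{16\pi^2}, &
\sigma v_{hh}&=\tfrac12\sigma_0\beta_hA^2 .
\label{born}
\end{align}
Here $F(s)$ is the loop function for $h^*\to\gamma\gamma$. The contact,
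$s$-channel and $t,u$-channel diagrams for $SS\to hh$ add up to
\begin{equation}
{\cal M}_{hh}=-2\lambda_p\left[1+\frac{3M_h^2}{s-M_h^2}
-\frac{8\lambda_pv_0^2}{s-2M_h^2}\right],
\end{equation}
so that
\begin{equation}
A=1+2r_h-\frac{8\lambda_pv_0^2}{s}\,\frac{1-r_h}{1-2r_h}.
\label{A}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gamma Lines}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $x=E_\gamma/M_S$ and $y=1-x$. The system recoiling against the
photon has squared mass $ys$. We write each photon spectrum, weighted
by $\sigma v$, as $\sigma_0\,n(y)\,dy$. The yield in the top fraction
$\epsilon$ of the energy range is $N(\epsilon)=\int_0^\epsilon n\,dy$.

\emph{Final state radiation.} The radiative amplitudes are
known~\cite{HWW,DFS2}. We derive the $W$ spectrum in a form that is
easy to bound. Let $p_{1,2}$ and $e_{1,2}$ be the momenta and
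polarizations of the $W$ bosons, and $k$ and $e_\gamma$ those of the
photon. Choose real polarizations and define $a_i=p_i\cdot k$ and
\begin{equation}
{\cal F}^{\mu\nu}=k^\mu e_\gamma^\nu-k^\nu e_\gamma^\mu,\qquad
J=\frac{p_1\cdot e_\gamma}{a_1}-\frac{p_2\cdot e_\gamma}{a_2}.
\end{equation}
In unitary gauge, emission from leg $i$ replaces $e_i$ by
$\pm\sqrt{4\pi\alpha}\,[(p_i\cdot e_\gamma)e_i+{\cal F}e_i]/a_i$. The
Born vertex $e_1\cdot e_2$ therefore becomes
$\sqrt{4\pi\alpha}\,{\cal T}$, with
\begin{equation}
{\cal T}=J\,e_1\cdot e_2+\kappa\,e_2{\cal F}e_1,\qquad
\kappa=\frac{a_1+a_2}{a_1a_2}.
\end{equation}
Using $p_2{\cal F}p_1=a_1a_2J$ and writing $c=p_1\cdot p_2$, the sums
over $W$ polarizations are
\begin{align}
\textstyle\sum(e_1\cdot e_2)^2&=2+c^2/M_W^4,\nonumber\\
\textstyle\sum(e_1\cdot e_2)(e_2{\cal F}e_1)&=c\,a_1a_2J/M_W^4,\\
\textstyle\sum(e_2{\cal F}e_1)^2&=
\frac{a_1^2+a_2^2}{M_W^2}+\frac{(a_1a_2J)^2}{M_W^4}.\nonumber
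\end{align}
Since $c+a_1+a_2=s/2-M_W^2$, the coefficient of $J^2$ in
$\sum{\cal T}^2$ equals the Born sum $D/(4r_W^2)$. After summing over
photon polarizations, the ratio of the radiative and Born squared
amplitudes is $4\pi\alpha\rho_W$, where
\begin{align}
\rho_W&={\textstyle\sum}J^2
+\frac{8r_W}{sD}\,\kappa^2(a_1^2+a_2^2),\\
{\textstyle\sum}J^2&=\frac{2c}{a_1a_2}
-\frac{M_W^2}{a_1^2}-\frac{M_W^2}{a_2^2}.
\end{align}
For a fermion of charge $Q_f$ the corresponding standard result is
\begin{equation}
\rho_f=Q_f^2\left[{\textstyle\sum}J^2
+\frac{2(a_1+a_2)^2}{s\beta_f^2\,a_1a_2}\right],
\end{equation}
with $M_f$ in place of $M_W$ in $\sum J^2$.

In the rest frame of the charged pair each particle has velocity
$w_X=\sqrt{1-4r_X/y}$, and $a_{1,2}=sx(1\mp w_X\cos\theta)/4$. The
photon spectrum per Born event is
$\alpha sxw_X\langle\rho_X\rangle/(4\pi\beta_X)$, where the brackets
denote the average over $\cos\theta$. With
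\begin{equation}
L_X=\ln\frac{1+w_X}{1-w_X},\quad G_X=(y-2r_X)L_X-yw_X ,
\end{equation}
the averages are
\begin{gather}
\Big\langle\frac1{a_1a_2}\Big\rangle=\frac{8L_X}{s^2x^2w_X},\qquad
\Big\langle\frac1{a_i^2}\Big\rangle=\frac{4y}{s^2x^2r_X},\nonumber\\
\big\langle{\textstyle\sum}J^2\big\rangle=\frac{8G_X}{sx^2w_X}.
\end{gather}
In particular, $G_X\ge0$. Multiplying by Eq.~\eqref{born} gives
\begin{align}
n_W&=\frac{2\alpha}{\pi}\left[\frac{DG_W}{x}+2xy\,w_W\right],
\label{nW}\\
n_f&=\frac{2\alpha}{\pi}N_cQ_f^2r_f
\left[\frac{2\beta_f^2G_f}{x}+xL_f\right].
\label{nf}
\end{align}
These expressions are exact at tree level for $y\ge4r_X$, and the
spectra vanish for smaller $y$. We set $n_{\rm FSR}=n_W+\sum_fn_f$.

\emph{The light window.} At $M_S=M_h/2$ the spectrum is that of a Higgs
boson at rest, so known results on Higgs decays
apply~\cite{Bernal,Dalitz}. Besides FSR they include the Dalitz tail
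$h\to\gamma\gamma^*\to\gamma f\bar f$. Per annihilation it is
\begin{equation}
\frac{dN_\gamma}{dx}\simeq2B\,\frac{\alpha}{3\pi}\,
\frac{x^3}{y}\sum_{f\ne t}N_cQ_f^2 ,
\label{dal}
\end{equation}
where the sum equals $20/3$. We have neglected fermion masses, $Z$
exchange and the variation of the form factor.

Reference~\cite{DFS2} folds the line with a Gaussian of fractional full
width at half maximum $\xi$. It calls the line visible if the peak,
here $0.94\times2B/\xi$, exceeds ten times the continuum at $y=\xi$.
Table~\ref{light} shows that this criterion holds even at $\xi=10\%$.
The ratio of the line to FSR scales essentially as $s|F|^2$, which
changes by less than $20\%$ across the window. This supports the
conclusion of Ref.~\cite{DFS1}. However, the bottom quark, taken there
as the main background, supplies only $7$--$33\%$ of the prompt
continuum.

\begin{table}[t]
\begin{ruledtabular}
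\begin{tabular}{cccccc}
$\xi$ & $b\bar b\gamma$ & $\tau^+\tau^-\gamma$ & $c\bar c\gamma$
& Dalitz & peak/sum\\ \hline
$1\%$  & 2.3 & 5.6 & 1.3 & 22.7 & 130\\
$5\%$  & 5.3 & 8.3 & 1.8 & 4.0  & 44\\
$10\%$ & 6.7 & 9.8 & 2.1 & 1.7  & 21
\end{tabular}
\end{ruledtabular}
\caption{Prompt continuum $10^4\,dN_\gamma/dx$ at $y=\xi$ for
$M_S=M_h/2$, from Eqs.~\eqref{nf} and \eqref{dal}. For $b$, $\tau$, $c$
we normalize to branching ratios 0.58, 0.0626, 0.0289 and use masses
4.8, 1.777, 1.5~GeV. Photons from $\pi^0$ decays are not included.}
\label{light}
\end{table}

\emph{The heavy window.} For $s\gg M_t^2$ the one-loop amplitudes give
$|F|\to2$ and
$\sigma_{Z\gamma}/\sigma_{\gamma\gamma}\to2\cot^22\theta_W$~\cite{Djouadi}.
The two lines cannot be resolved from each other, and together yield
\begin{equation}
N_{\rm lines}=\frac{\alpha^2}{2\pi^2\sin^22\theta_W}
\simeq3.8\times10^{-6}.
\label{Nl}
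\end{equation}
Define
\begin{equation}
\ell(y)=\ln\frac{y}{r_W}=\ln\frac{4yM_S^2}{M_W^2}.
\end{equation}
For $y\gg r_t$ the fermions are negligible, and the bracket in
Eq.~\eqref{nW} tends to $y(\ell-1)/x+2xy$. Integrating, and writing
$\ell=\ell(\epsilon)$,
\begin{multline}
N_{\rm FSR}\simeq\frac{\alpha\epsilon^2}{\pi}
\Big[\ell+\tfrac12+\tfrac23\epsilon\big(\ell-\tfrac{10}3\big)\\
+\tfrac12\epsilon^2\big(\ell-\tfrac54\big)+\dots\Big].
\label{Nf}
\end{multline}
At $\epsilon=5\%$ the lines amount to only about $6\%$ of FSR.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Higgs Edge}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Each Higgs boson in $SS\to hh$ has energy $M_S$ and decays
isotropically. A photon from $h\to\gamma\gamma$ has
$x=(1+\beta_h\cos\theta)/2$, so an average of $4B$ photons per event is
spread uniformly over an interval of length $\beta_h$. By
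Eq.~\eqref{born},
\begin{equation}
n_h=2BA^2\qquad{\rm for}\quad y_h<y<1-y_h ,
\label{nh}
\end{equation}
where $y_h=(1-\beta_h)/2$. The upper edge lies at
$E_+=M_S(1-y_h)$ and determines the DM mass through
$M_S=E_++M_h^2/(4E_+)$.

Two facts favor this edge. First, $y_h(1-y_h)=r_h$, so the condition
$y_h<4r_W$ is equivalent to $1-y_h>M_h^2/(4M_W^2)=0.607$. This holds
for all $M_S>129$~GeV. Thus, because $M_h<2M_W$, the edge lies above
the endpoint of $W^+W^-\gamma$. Second, $n_h$ is constant, whereas
$n_W$ falls like $y$ up to a logarithm, since longitudinal $W$ bosons
radiate much as scalars do.

\emph{A uniform bound.} Consider $4r_W\le y\le0.1$. This implies
$M_S\ge254$~GeV, $r_h\le0.0607$ and $y_h\le0.065$, and hence
\begin{equation}
y_h=\frac{r_h}{1-y_h}<2.6\,r_W .
\label{yh}
\end{equation}
Also $(1-r_h)/(1-2r_h)<1.07$. With $M_S$ in GeV, Eqs.~\eqref{lam} and
\eqref{A} give
\begin{equation}
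A\ge1+\frac{7837}{M_S^2}-\frac{26}{M_S}
\ge1-\frac{26^2}{4\times7837}>0.978 .
\end{equation}
Since $\pi B/\alpha=0.977$, it follows that
\begin{equation}
\pi BA^2/\alpha>0.93 .
\label{c0}
\end{equation}

To bound FSR we use $\ln z\le z-1$, which gives
\begin{equation}
L_X=\ln\frac y{r_X}+2\ln\frac{1+w_X}2\le\ln\frac y{r_X}+w_X-1 .
\end{equation}
Thus $G_W\le y(\ell-1)$, $G_f\le yL_f$ and $L_f\le\ln u_f$, where
$u_f=y/r_f$. Because $D$, $x$, $w_W$ and $\beta_f$ are at most one,
\begin{align}
n_W&\le\frac{2\alpha}\pi\,\frac yx\,[\ell(y)+1],\\
n_f&\le\frac{2\alpha}\pi\,\frac yx
\left[(1+y^2)N_cQ_f^2\,\frac{\ln u_f}{u_f}\right].
\label{fb}
\end{align}
The function $\ln u/u$ decreases for $u\ge4$. For the top quark the
bracket in Eq.~\eqref{fb} is therefore at most
$1.01\times\frac43\times\frac14\ln4<0.47$. For the other fermions
$u_f\ge4M_W^2/M_f^2$. Their brackets are below 0.0023, 0.0014 and
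0.0012 for $b$, $c$ and $\tau$, and sum to less than 0.01 in all. Hence
\begin{equation}
n_{\rm FSR}\le\frac{2\alpha}\pi\,\frac yx\left[\ell(y)+\frac32\right],
\label{tot}
\end{equation}
and Eqs.~\eqref{nh} and \eqref{c0} give
\begin{equation}
\frac{n_h}{n_{\rm FSR}}>\frac{0.93\,(1-y)}{y\,[\ell(y)+3/2]} .
\label{point}
\end{equation}

For $y<4r_W$ only the light fermions radiate. The right side of
Eq.~\eqref{fb} increases with $y$, so in this region
\begin{equation}
n_{\rm FSR}\le\frac{2\alpha}{\pi}\,\frac{0.04\,r_W}{1-4r_W},
\label{gap}
\end{equation}
which is far below $2BA^2$. The right side of Eq.~\eqref{point}
decreases with $y$ and with $M_S$, and it exceeds one at $y=0.065$,
$M_S=50$~TeV. Therefore, for every mass from 254~GeV to 50~TeV, the box
exceeds FSR at all energies between $0.935\,M_S$ and the edge.

We now integrate over a window with $4r_W\le\epsilon\le0.1$. Put
$u=\epsilon/r_W$. Equations~\eqref{tot} and \eqref{gap} give
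\begin{align}
N_{\rm FSR}&\le\frac{2\alpha}\pi\,\frac{r_W^2}{1-\epsilon}\,I(u),\\
I(u)&=\tfrac12u^2(\ln u+1)-8(\ln4+1)+0.16 .\nonumber
\end{align}
Using the tangent bound $\ln u\le u/6+0.8$, we find
\begin{align}
&\tfrac12u(u-2.6)(\ln u+2)-I(u)\nonumber\\
&\qquad\ge\tfrac12u^2-1.3\,u(\ln u+2)+18.9\nonumber\\
&\qquad\ge0.28\,u^2-3.64\,u+18.9>0 ,
\end{align}
since the last quadratic has negative discriminant. Together with
Eq.~\eqref{yh} this yields
\begin{equation}
N_{\rm FSR}<\frac\alpha\pi\,
\frac{\epsilon\,(\epsilon-y_h)}{1-\epsilon}\,[\ell(\epsilon)+2].
\end{equation}
The box contributes $N_h=2BA^2(\epsilon-y_h)$. We conclude that, at
leading order and for any coupling obeying Eq.~\eqref{lam},
\begin{equation}
\boxed{\;\frac{N_h}{N_{\rm FSR}}>
\frac{1.86\,(1-\epsilon)}
{\epsilon\,[\ln(4\epsilon M_S^2/M_W^2)+2]}\;}
\label{main}
\end{equation}
whenever $M_W^2/M_S^2\le\epsilon\le0.1$. The condition for a line in
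Ref.~\cite{DFS1} is $\epsilon<M_W^2/M_S^2$, so Eq.~\eqref{main} begins
exactly where that condition fails. The bound weakens only
logarithmically with the mass.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $M_S$ [TeV] & $\epsilon=1\%$ & $5\%$ & $10\%$\\ \hline
Bound \eqref{main} & 1  & 48 & 6.5 & 2.7\\
                   & 20 & 18 & 3.0 & 1.3\\
                   & 50 & 15 & 2.6 & 1.2\\ \hline
$N_h/N_{\rm FSR}$  & 20 & 23 & 3.9 & 1.8\\
                   & 50 & 19 & 3.2 & 1.5\\ \hline
$N_{\rm lines}/N_{\rm FSR}$ & 20 & 2.0 & 0.065 & 0.015\\
                            & 50 & 1.6 & 0.055 & 0.013
\end{tabular}
\end{ruledtabular}
\caption{Leading-order yields relative to FSR for
$E_\gamma>(1-\epsilon)M_S$. The last four rows use Eqs.~\eqref{Nl},
\eqref{Nf} and \eqref{nh} with $A=1$.}
\label{heavy}
\end{table}

Table~\ref{heavy} shows that the bound is within about $20\%$ of the
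true ratio in the heavy window. There we also have
\begin{equation}
\frac{N_h}{N_{\rm lines}}\simeq
\frac{4\pi^2B\sin^22\theta_W}{\alpha^2}\,\epsilon
\simeq1200\,\epsilon .
\end{equation}
Counting only the lines therefore underestimates the sharp signal by
factors of 12, 60 and 120 in the three windows. The lines dominate only
for $\epsilon\lesssim0.08\%$.

Gaussian smearing leads to the same conclusion. Take a standard
deviation $\delta=\xi/2.355\gg r_t$. At the measured energy $M_S$ the
box contributes $B$, and FSR contributes
$(2\alpha/\pi)\,\delta\,[\ell(\delta)+1.06]/\sqrt{2\pi}$ up to relative
corrections of order $\delta$. At 50~TeV the ratio is about 29, 5 and 2
for $\xi=1\%$, $5\%$ and $10\%$. The stricter factor-of-ten criterion
of Ref.~\cite{DFS2} needs a resolution near $1\%$: at $y=0.01$ the
ratio $n_h/n_{\rm FSR}$ runs from 11 to 9 across the heavy window,
while the corresponding ratio for the lines is below one.

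The only input specific to the singlet is the last term of
Eq.~\eqref{A}. The bound therefore also holds, at lowest order in the
portal coupling, for any DM that annihilates only through an operator
${\cal O}_{\rm DM}H^\dagger H$. An example is the pseudoscalar fermion
portal, which largely escapes direct detection~\cite{Arcadi}.

\emph{Higher orders.} At multi-TeV masses the electroweak logarithm
$T=\ell(\epsilon)\sim10$ is large. We resum it in the leading collinear
approximation with the standard splitting functions~\cite{EW}. This
calculation and the estimates after it test the stability of
Eq.~\eqref{main}; they are not part of its proof.

The source $H^\dagger H$ is a gauge singlet, so only isospin-averaged
distributions enter. For large Mellin moment $j$, a particle of type
$i$ evolves with the factor
$\exp\{T[b_i-g_i(\ln j+\gamma_E)]\}$, where
\begin{gather}
g_H=\frac{3\alpha_2+\alpha_Y}{4\pi},\quad b_H=g_H-\gamma_t,\quad
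\gamma_t=\frac{3y_t^2}{16\pi^2},\nonumber\\
g_W=\frac{2\alpha_2}{\pi},\qquad g_Y=0 .
\end{gather}
We set $b_W=b_Y=0$, because the constant term for a gauge boson cancels
against the running of the coupling at which it is emitted. A
contribution with moments $j^{-m}$ has a yield proportional to
$\epsilon^m$. Inverting the transform shows that evolution multiplies
this yield by
\begin{equation}
K_m(g,b)=\frac{m!\;e^{bT}(\epsilon\,e^{-\gamma_E})^{gT}}
{\Gamma(m+1+gT)} .
\end{equation}

The box has $m=1$, so $K_h=K_1(g_H,b_H)$. FSR has $m=2$ and comes in
equal parts from the $SU(2)$ and hypercharge bosons. Averaging over the
fraction $\tau$ of the evolution that follows the emission gives
\begin{equation}
K_{\rm FSR}=\Delta_t+\frac12\sum_{V=W,Y}\int_0^1\!d\tau\,
K_2\big(\tau g_V+\bar\tau g_H,\bar\tau b_H\big),
\end{equation}
with $\bar\tau=1-\tau$. The term $\Delta_t$ describes radiation from
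third-generation quarks produced by Yukawa splitting. Their squared
charges sum to $13/18$ on average, and the ordering of the two
splittings gives a factor $1/2$. Their Sudakov factors are below one,
so $0<\Delta_t<13\gamma_tT/36$.

We take $M_S=50$~TeV and fix the couplings at an intermediate scale,
$\alpha_2=0.032$, $\alpha_Y=0.0105$ and $y_t^2=0.7$. For
$\epsilon=1\%$, $5\%$ and $10\%$ we find $K_h=0.60$, $0.65$ and $0.67$,
while $K_{\rm FSR}$ lies in the ranges $0.60$--$0.64$, $0.63$--$0.69$
and $0.66$--$0.71$. Both yields fall by about a third, and their ratio
changes by less than $7\%$.

Loops of the large portal coupling respect the $O(4)$ symmetry of
$H^\dagger H$. Up to powers of $v_0/M_S$ they change neither
$\sigma_{hh}/\sigma_{WW}$ nor the coefficient of $\ell$ in the FSR
spectrum per event. We have not computed their effect on the smaller,
nonlogarithmic term, or the higher-order corrections to the lines.

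Other decays of the bosons add continuum photons, which we estimate for
the heavy window. Boosting the Higgs continuum of Table~\ref{light}
gives $n\sim2\times10^{-3}y$, about $4\%$ of $n_W$. Fermions from
longitudinal $W$ and $Z$ decays have the energy distribution $6z(1-z)$,
so their collinear radiation is smaller than FSR by a factor of order
$\epsilon$. Photons from $\pi^0$ decays require a further convolution
with a steeply falling fragmentation function. We expect these sources
together to add roughly $10$--$15\%$ to the continuum at
$\epsilon=5$--$10\%$, which leaves the box dominant.

\emph{Flux.} For a total cross section of
$2.2\times10^{-26}\,{\rm cm^3/s}$, the box is equivalent to
annihilation into four photons with
$B\,\sigma v_{hh}\simeq1.2\times10^{-29}\,{\rm cm^3/s}$. The projected
reach of the Cherenkov Telescope Array for such spectra is
$10^{-27}$--$10^{-26}\,{\rm cm^3/s}$~\cite{CTA}. Detecting the edge
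would thus require a signal two to three orders of magnitude brighter
than assumed in that forecast.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have compared the sharp gamma-ray features of scalar singlet dark
matter with its radiative continuum. Near the Higgs resonance the
$\gamma\gamma$ line stays well above the prompt continuum once $\tau$
radiation and the Dalitz tail are included.

At higher masses the leading feature is the edge from $SS\to hh$,
$h\to\gamma\gamma$. We have proved at leading order that its photons
outnumber FSR in every endpoint window of width up to $10\%$ reached by
$W^+W^-\gamma$, for all masses up to 50~TeV. The leading electroweak
logarithms nearly cancel in this ratio. The edge is too faint for
planned telescopes under standard halo assumptions, but it is one to
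two orders of magnitude stronger than the lines. Both surviving mass
windows therefore contain a feature that stands above FSR and fixes
$M_S$.

\end{document}
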